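# Exact finite-size exponents of globally coupled phase oscillators with higher harmonics in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exponents that govern finite-size fluctuations in the synchronized regime of globally coupled phase oscillators. The coupling function is $\sin x-q\sin 2x$ with small $q\ge0$, and further small sine harmonics are allowed. Earlier simulations suggested that the correlation size exponent $\nu_+$ grows gradually with $q$. Taking the large-size limit before the long-time limit, we prove that it jumps instead. For regularly sampled frequencies, $\nu_+=3/2$ at $q=0$ and $\nu_+=3$ for every small $q>0$. For random frequencies the values are $5/2$ and $3$. We also calculate the leading term of the diffusion coefficient of the integrated order parameter, on which the simulations were based, and show that its data collapse measures $\nu_++2$. The amplitudes and the crossover between the two classes are obtained explicitly.

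## I. INTRODUCTION

A large ensemble of oscillators develops a common rhythm when the interaction overcomes the spread of natural frequencies [1,2]. The standard model of this transition is

$$\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N h(\theta_k-\theta_j),\qquad j=1,\dots,N,\tag{1}$$

and coherence is measured by

$$R_N(t)=\frac1N\Big|\sum_{j=1}^N e^{i\theta_j(t)}\Big|.\tag{2}$$

We take the frequency density $g$ to be the standard Gaussian. The infinite system then acquires an order parameter $R>0$ above $K_c=\sqrt{8/\pi}$. Put $\epsilon=1-K_c/K$. It is known that $R\sim\epsilon^{1/2}$ for $h(x)=\sin x$, and that $R\sim\epsilon$ for $h(x)=\sin x-q\sin2x$ with $q>0$ [3–5].

The exponents of the susceptibility, $\gamma$, and of the correlation size, $\nu_+$, are less well understood, and they depend on how the frequencies are sampled. For sinusoidal coupling and random frequencies, a static self-consistency argument gives $\nu_+=5/2$ [6,7]. For regular frequencies, perturbation theory gave $\gamma=1/4$ [8], and simulations gave $\gamma\approx1/4$ and a size exponent near $5/4$ [7]. Much longer simulations at $K=K_c$ later gave the size exponent $1.54(7)$, which the static argument does not explain [9]. Nishikawa, Iwayama, Tanaka, Horita, and Aihara [10] studied $q>0$ with regular frequencies, using a diffusion coefficient $D$ introduced in Ref. [11]. Their estimate of $\nu_+$ rose from $2.49$ at $q=0$ to $2.95$ at $q=0.1$.

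Here we derive these exponents from the dynamics (1), with $N\to\infty$ taken before $t\to\infty$. First, we calculate the variance of $R_N$. Second, we calculate the coefficient of $1/N$ in $D$, which diverges with an exponent $\nu_D$. For some $q_0>0$ the results are as follows.

| Exponent | Frequencies | $q=0$ | $0<q\le q_0$ |
|---|---|---|---|
| $\gamma$ | regular | $1/2$ | $1$ |
| $\nu_+$ | regular | $3/2$ | $3$ |
| $\nu_+$ | random | $5/2$ | $3$ |
| $\nu_D$ | regular | $7/2$ | $5$ |

The exponents therefore depend on whether the second harmonic is present, but not on its strength.

To our knowledge, only the entry $5/2$ had been derived before. The kinetic theory of Ref. [12] treats the incoherent regime. Omel'chenko and Gottwald [13] calculated the synchronized-state covariance for sinusoidal coupling, but without the feedback of fluctuations on the oscillators, which dominates near $K_c$. Stability of the synchronized state was studied in Refs. [5,14]. We use two established tools, the finite-time expansion about the mean-field limit [15] and the Ott–Antonsen reduction [16].

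## II. STATISTICAL QUANTITIES FOR THE SCALING ANALYSIS

Frequencies are called *regular* if $\int_{-\infty}^{\omega_j}g=j/(N+1)$, as in Ref. [10], and *random* if they are independent samples of $g$. Given the frequencies, the initial phases are drawn independently from the stationary synchronized state of the infinite system. In that state locked oscillators sit at their stable phases, and drifting oscillators have a density inversely proportional to their speed. Variances refer to all the randomness present.

The susceptibility and the correlation size are

$$\chi=\lim_{t\to\infty}\lim_{N\to\infty}N\operatorname{Var}R_N(t)\sim\epsilon^{-\gamma},\qquad N_c=\frac{\chi}{R^2}\sim\epsilon^{-\nu_+}.\tag{3}$$

Thus $N_c$ is the Ginzburg size, at which the leading fluctuation of $R_N$ is as large as $R$.

The quantity used in Refs. [10,11] is $D=\lim_{t\to\infty}(N/2t)\operatorname{Var}\int_0^tR_N\,ds$. For a stationary signal obeying this diffusion law, an equivalent expression is

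$$D=\lim_{\mu\to0}\mu N\operatorname{Var}\int_0^\infty e^{-\mu s}R_N(s)\,ds.\tag{4}$$

Let $R_N^{\rm lin}$ be the part of $R_N$ that is linear in the deviation of the initial empirical distribution from the stationary one. For regular frequencies we shall see that it contributes nothing to (4) at any fixed $N$. We therefore subtract it and define the coefficient in $D\approx d/N$ by

$$d=\lim_{\mu\to0}\lim_{t\to\infty}\lim_{N\to\infty}\mu N^2\operatorname{Var}\int_0^te^{-\mu s}\big[R_N(s)-R_N^{\rm lin}(s)\big]ds\sim\epsilon^{-\nu_D}.\tag{5}$$

The order of limits in (3) and (5) is that of kinetic theory, and all our statements refer to it.

## III. FINITE-SIZE SCALING ANALYSIS

Fix $M\ge2$ and consider

$$h(x)=\sum_{m=1}^Mc_m\sin mx,\qquad c_1=1,\quad c_2=-q\le0.$$

Put

$$a=KR,\qquad \delta=a+\max_{m\ge2}|c_m|,\qquad R_\times=\frac{16q}{3\pi},\qquad \Gamma=\frac{R+R_\times}2.$$

We write $X\simeq Y$ if $X/Y\to1$ as $\delta\to0$, with no restriction on the ratio $q/R$. We write $X\lesssim Y$ if $|X|\le CY$ with $C$ depending only on $M$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

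**Theorem.** *For sufficiently small $\delta$ there is a continuous branch of stationary synchronized states, parametrized by $a>0$, on which the limits (3) and (5) exist. They satisfy*

$$\epsilon\simeq\frac{R(R+2R_\times)}\pi,\tag{6}$$

$$\chi_{\rm regular}\simeq\frac{\pi(1-\pi^2/12)}{R},\qquad \chi_{\rm random}\simeq\frac{2\pi}{3R(R+R_\times)^2},\tag{7}$$

*and, for regular frequencies,*

$$d\simeq\frac{64J}{K_c^7R^5(R+R_\times)^2},\qquad J=\sum_{n\ge2}\frac1{n^3}\int_0^\infty\frac{1+2n^2\sinh^2\tau}{\sqrt{1+n^2\sinh^2\tau}}\,e^{-2n\tau}d\tau .\tag{8}$$

The constant $J$ is finite and positive. We prove the theorem in seven steps and then read off the exponents.

### A. Response functions

Measure time in units of $1/a$ and put $x=\omega/a$. Equation (1) becomes

$$\dot\theta=v(\theta)+\sum_\alpha u_\alpha(t)w_\alpha(\theta),\qquad v=x-V,\qquad V=\sum_m\eta_m\sin m\theta.\tag{9}$$

Here $\eta_1=1$, and we write $\eta=(\eta_2,\dots,\eta_M)$. The index $\alpha=m\pm$ labels the observables $f_{m+}=\cos m\theta$ and $f_{m-}=\sin m\theta$. The field $u_\alpha$ is $c_mK/a$ times the deviation of the population average of $f_\alpha$ from its stationary value. The forces are $w_{m+}=-\sin m\theta$ and $w_{m-}=\cos m\theta$, except that we take

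$$w_{1-}=\cos\theta-b,\qquad b=\sqrt\Gamma .$$

The term $b$ adds the same velocity to every oscillator. It pins the mean phase and leaves $R_N$ unchanged.

For small $\eta$, $V$ has a single maximum $x_e=V(\theta_e)$. An oscillator with $|x|<x_e$ is locked and relaxes at the rate $\Omega=V'(\theta)$. One with $|x|>x_e$ drifts with the frequency $\Omega=2\pi/|\oint d\theta/v|$. Near the locking edge, $\Omega\asymp\big||x|-x_e\big|^{1/2}$.

Let $\langle\cdot\rangle$ be the stationary average at fixed $x$, and let $G(x)=(2/\pi)e^{-a^2x^2/2}$. The stationary state solves

$$(1-\epsilon)\eta_m=c_mP_m,\qquad P_m=\int G\,\langle\cos m\theta\rangle\,dx.\tag{10}$$

Write $\partial=v\,\partial_\theta$ and $B_\lambda=(\lambda-\partial)^{-1}f$. A hat denotes the Laplace transform. Differentiating $e^{-\lambda t}B_\lambda(\theta(t))$ along (9) gives, order by order in $u$,

$$\widehat{f(\theta)}(\lambda)=B_\lambda(\theta(0))+\sum_\alpha\int_0^\infty e^{-\lambda t}u_\alpha(t)\,(w_\alpha B_\lambda')(\theta(t))\,dt.\tag{11}$$

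The linear response matrix is therefore

$$A_{\alpha\alpha'}(\lambda)=\int G\,\big\langle w_{\alpha'}\partial_\theta(\lambda-\partial)^{-1}f_\alpha\big\rangle\,dx .$$

For the second order, let $0<\mu\le1$, $\lambda=\mu/2+ip$, and $\psi_{\alpha\alpha'}=w_{\alpha'}\partial_\theta(\mu-\partial)^{-1}f_\alpha$. Iterate (11) and use Parseval's formula. The quadratic mean response of $f_\alpha$, transformed at $\mu$, is then

$$\frac1{2\pi}\sum_{\alpha',\alpha''}\int A^{(2)}_{\alpha\alpha'\alpha''}\,\hat u_{\alpha'}(\bar\lambda)\,\hat u_{\alpha''}(\lambda)\,dp,$$

where

$$A^{(2)}_{\alpha\alpha'\alpha''}=\frac12\int G\,\big\langle w_{\alpha''}\partial_\theta(\lambda-\partial)^{-1}\psi_{\alpha\alpha'}+w_{\alpha'}\partial_\theta(\bar\lambda-\partial)^{-1}\psi_{\alpha\alpha''}\big\rangle\,dx.\tag{12}$$

The reflection $(x,\theta)\to(-x,-\theta)$ shows that $A$ does not connect $+$ with $-$. It also lets us restrict estimates to $x>0$.

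### B. Uniform estimates

We prove two statements for $\eta$ in a small fixed complex ball.

**(i)** $A$ is uniformly bounded and is analytic in $\eta$ and in $\lambda$ for $|\arg\lambda|<13\pi/24$. It is continuous in $(a,\lambda)$ up to $a=0$ and $\lambda=0$. For fixed $a>0$ it is $O(1/|\lambda|)$ at infinity.

**(ii)** $A^{(2)}$ is analytic in $\eta$, has a limit as $\mu\to0$ for $p\ne0$, and satisfies

$$A^{(2)}\lesssim|\lambda|^{-1}\log^2(2+|\lambda|+|\lambda|^{-1}).\tag{13}$$

By Cauchy's formula, the $\eta$-derivatives obey the same bounds. In the proof we drop indices and call the two forces $w$ and $\tilde w$.

*Locked oscillators.* Parametrize them by their phase on the segment from $0$ to $\theta_e$. Then $dx=\Omega\,d\theta$, $|\Omega|\asymp|\theta_e-\theta|$, and $\arg\Omega=O(\eta)$. At the stable phase,

$$B_\lambda'=\frac{f'}{\lambda+\Omega},\qquad B_\mu''=\frac{f''-V''B_\mu'}{\mu+2\Omega}.$$

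The first formula gives (i) for this part. In (12), $B''_\mu$ is multiplied by $(\lambda+\Omega)^{-1}+(\bar\lambda+\Omega)^{-1}$, whose numerator cancels $\mu+2\Omega$. With respect to $d\theta$, the integrand is thus $\lesssim(|\lambda|+|\Omega|)^{-1}+(|\lambda|+|\Omega|)^{-2}$. Its integral is $\lesssim1/|\lambda|$.

*Drifting oscillators.* Put $W=w/v$ and $\tilde W=\tilde w/v$. Since $\partial$ is antisymmetric under $\langle\cdot\rangle$, the averages in $A$ and $2A^{(2)}$ are, respectively,

$$\langle W\partial B_\lambda\rangle=-\langle B_\lambda\partial W\rangle,\qquad -\big\langle\partial B_\mu\,[W(\lambda+\partial)^{-1}\partial\tilde W+\tilde W(\bar\lambda+\partial)^{-1}\partial W]\big\rangle.\tag{14}$$

To avoid the resonances, we rotate both integration paths:

$$s=x-x_e\in e^{2i\vartheta}\mathbb R_+,\qquad \tan\frac{\theta-\theta_e}2=e^{i\vartheta}r,\quad r\in\mathbb R,\qquad\vartheta=\frac\pi{12}.$$

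On these paths the time element is

$$d\sigma=\frac{d\theta}v=\frac{2e^{-i\vartheta}\,dr}{|s|+(s+2)r^2}\,[1+O(\eta)].$$

Its argument lies in $[-3\vartheta,-\vartheta]$ up to $O(\eta)$. Hence $\operatorname{Re}(\lambda\,d\sigma)\gtrsim|\lambda\,d\sigma|$ for $0\le\arg\lambda\le13\pi/24$. The kernels of $(\lambda\mp\partial)^{-1}$ therefore decay exponentially in the length $\int|d\sigma|$, at a rate $\gtrsim|\lambda|$. It follows that $\lambda(\lambda\mp\partial)^{-1}$ and $\partial(\lambda\mp\partial)^{-1}$ are uniformly bounded in two norms: the supremum norm, and the mean modulus $\|\cdot\|_1$ with respect to $|d\sigma|$.

For $\lambda>0$ these bounds hold throughout the rotation, and $G$ keeps its Gaussian decay. This justifies the rotation, and other $\lambda$ follow by analytic continuation. Terms whose Laplace variable lies in the lower half-plane use the opposite rotation.

Let $|s|\le1$ first. In estimates we may put $\Omega=|s|^{1/2}$, so that $|dx|\asymp\Omega\,d\Omega$. Write $L=L(\Omega)=\log(2+1/\Omega)$ and $\ell=|v|^{1/2}\gtrsim\Omega$. One period has length $\asymp1/\Omega$, and $\oint\ell\,|d\sigma|\lesssim L$. Subtracting the constant $f(\theta_e)$ makes $f\lesssim\ell$. Since also $v'\lesssim\ell$,

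$$\|\lambda B_\lambda\|_1+\|\partial B_\lambda\|_1\lesssim\Omega L,\qquad \partial^jW\lesssim\ell^{\,j-2}\quad(j=0,1,2).\tag{15}$$

The first average in (14) is therefore $\lesssim L/(|\lambda|+\Omega)$.

For $|s|\ge1$ we have $W\lesssim1/|x|$ and $\partial W\lesssim1$, so that average is $\lesssim1/(|\lambda|+|x|)$. At large $|x|$ this bound persists if $V$ is multiplied by a complex number of modulus up to a small constant times $|x|$. For $V=0$ the average is either $0$ or $m\lambda/[2(\lambda^2+m^2x^2)]$. The Schwarz lemma thus improves the bound to $|\lambda|(|\lambda|+|x|)^{-2}+|x|^{-2}$. Integration and dominated convergence prove (i).

For (ii), split $G=G(1-e^{-s})+Ge^{-s}$. Each term of the second average in (14) is $\lesssim L\Omega^{-2}/(|\lambda|+\Omega)$ for $|s|\le1$, and $\lesssim|x|^{-1}(|\lambda|+|x|)^{-1}$ for $|s|\ge1$. This is enough for the first weight, which is $\lesssim\Omega^2$ at the edge.

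For the second weight, rewrite the square bracket in (14), before rotating, as

$$\frac{\mu\,\partial(W\tilde W)}{2|\lambda|^2}+\Big(\frac1\lambda-\frac1{\bar\lambda}\Big)\frac{w\tilde w'-\tilde ww'}{2v}-\frac W\lambda(\lambda+\partial)^{-1}\partial^2\tilde W-\frac{\tilde W}{\bar\lambda}(\bar\lambda+\partial)^{-1}\partial^2W .$$

Apply (15), estimating the first term both directly and after an integration by parts. For $|s|\le1$, the first term, the second term, and the last two terms contribute at most constant multiples of

$$\frac{L\min(1,\mu/\Omega)}{\Omega|\lambda|^2},\qquad\frac L{\Omega|\lambda|},\qquad\frac L{\Omega|\lambda|(|\lambda|+\Omega)}.$$

Since $\mu\le2|\lambda|$, integration against $\Omega\,d\Omega$ gives (13). The range $|s|\ge1$ contributes $O(1/|\lambda|)$. Dominated convergence gives the limit $\mu\to0$, and (ii) is proved.

*Spectra.* We also need two estimates for real $x$ and $\eta$. Along a drifting orbit, the Fourier coefficients of $f$ satisfy $f_n\lesssim\min(\Omega L,1/|n|)$ for $n\neq0$. Moreover $|dx/d\Omega|\lesssim\min(1,\Omega)$. The spectral density

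$$S(p)=\sum_{n\ne0}\int_{|x|>x_e}G\,|f_n|^2\,\delta_{\rm D}(p-n\Omega)\,dx,$$

where $\delta_{\rm D}$ is the Dirac function, therefore obeys

$$S(p)\lesssim\min\{1,\ |p|^3L(|p|)^2\},\qquad\int S\,dp\lesssim1/a.\tag{16}$$

To bound $\psi=W\partial B_\mu$ near the edge, write

$$\partial B_\mu=\mu^2\int_0^\infty e^{-\mu t}\int_0^t[f(\theta(t'))-f(\theta(0))]\,dt'\,dt .$$

Let $\ell$ be evaluated at $\theta(0)$. While $\ell t$ is small, the inner integral is $\lesssim\ell^2t^2$. Afterwards it is $\lesssim\ell t+L(1+\Omega t)\lesssim L\ell t$. Hence $\partial B_\mu\lesssim L\ell^2/(\ell+\mu)$. With $\partial^2B_\mu=\mu\partial B_\mu-\partial f$, this gives $\mu\psi\lesssim L$ and $\partial\psi\lesssim L$. Thus

$$\sum_{n\ne0}(\mu+|n|\Omega)^2|\psi_n|^2\lesssim L^2\quad(|x|\le2),\qquad\psi\lesssim1/|x|\quad(|x|\ge2).\tag{17}$$

### C. The stationary branch and its linear response

At $\eta=0$, forcing by the first harmonic preserves the relation $\langle e^{im\theta}\rangle=z^m$ [16], where

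$$\dot z=ixz+\tfrac12\big[(1+u)-(1+\bar u)z^2\big]-ib\,u_{1-}z,\qquad u=u_{1+}+iu_{1-}.\tag{18}$$

The stationary solution $z=ix+\sqrt{1-x^2}$ is analytic for $\operatorname{Im}x>0$, with $z=i/(2x)+i/(8x^3)+\cdots$ at infinity. Shift the integration to $\operatorname{Im}x=1/a$. There $\int Gx^{-k}dx$ equals $-2i$, $-K_ca$, and $ia^2$ for $k=1,2,3$. At $\eta=0$ we obtain

$$P_1=1-\frac{a^2}8+O(a^4),\qquad P_2=\frac{K_ca}4+O(a^3),\qquad P_m=O(a^2)\quad(m\ge3).$$

The static response is $\partial P_m/\partial\eta_n=A_{m+,n+}(0)$. We need two facts about it at $a=0$, where $P_m$ still converges because $\langle\cos m\theta\rangle=O(x^{-2})$.

First, $\langle V'\rangle=0$ for drifting oscillators, so

$$\sum_m m\eta_mP_m=\frac2\pi\int_{-\theta_e}^{\theta_e}V'^2\,d\theta .$$

Differentiation gives $A_{1+,2+}=16/(3\pi)$ at $(a,\lambda,\eta)=0$.

Second, $P_1$ is homogeneous of degree one in $(\eta_1,\eta)$. By Euler's relation, $\nabla_\eta A_{1+,1+}=0$ at $(a,\lambda,\eta)=0$.

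By (i), the equations $\eta_m=c_mP_m/P_1$ for $m\geq2$ define a contraction when $\delta$ is small. Its fixed point is continuous in $a$ and satisfies $\eta_2=-qK_ca/4+o(a\Gamma)$ and $\eta_m=o(a\Gamma)$ for $m\ge3$. Therefore

$$\epsilon=1-P_1=\frac{a^2}8+\frac{4K_cqa}{3\pi}+o(a\Gamma),$$

which is (6).

Linearizing (18) gives, at $\eta=0$,

$$A_{m+,1+}=\int G\,\frac{mz^{m-1}(1-z^2)}{2(\lambda-ix+z)}dx,\qquad A_{m-,1-}=\int G\,\frac{mz^{m-1}(1+z^2-2bz)}{2(\lambda-ix+z)}dx .$$

Let $\Phi=(K_c/2)\int_0^\infty e^{-a\lambda t-t^2/2}dt$. Expanding on the same shifted line gives, for $|\lambda|\le1$ and $\operatorname{Re}\lambda\ge0$,

$$A_{1+,1+}-\Phi\simeq-\frac{3a^2}8,\qquad A_{1-,1-}-\Phi\simeq-\frac{K_cab}2,\qquad A_{2+,1+}\simeq\frac{K_ca}2.$$

The same orders of magnitude are upper bounds for all $\operatorname{Re}\lambda\ge0$, and $A_{m\pm,1\pm}\lesssim a^{m-1}$. Restoring $\eta$ changes each entry by $O(a\Gamma)$. By the second fact above, the change in $A_{1+,1+}$ is $o(a\Gamma)$ as $\delta,\lambda\to0$.

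Let $c$ be the diagonal matrix with entries $c_m$, and define the transfer matrix

$$T(\lambda)=\frac{K_ca}2\,[1-\epsilon-cA(\lambda)]^{-1}c.$$

The block of $1-\epsilon-cA$ with $m\ge2$ is the identity up to $O(\delta)$. Eliminating it leaves one scalar in each sector,

$$1-\Phi+\frac{K_ca}2E_\pm(\lambda),\qquad E_+\lesssim\Gamma,\quad E_-\lesssim b.$$

As $\delta,\lambda\to0$ we have $E_-\simeq b$ and

$$\frac{K_ca}2E_+=-\epsilon+\frac{3a^2}8+q\,\frac{16}{3\pi}\,\frac{K_ca}2+o(a\Gamma)\simeq\frac{K_ca}2\,\Gamma .$$

The function $\Phi$ is the Laplace transform of the half-Gaussian probability density, so $|1-\Phi|\gtrsim\min(1,a|\lambda|)$. This term dominates when $|\lambda|$ exceeds a large multiple of $\Gamma$ in the $+$ sector, or of $b$ in the $-$ sector. For smaller $|\lambda|$ the two scalars are $\simeq(K_ca/2)(\lambda+\Gamma)$ and $\simeq(K_ca/2)(\lambda+b)$.

Hence $T$ has no pole with $\operatorname{Re}\lambda\ge0$, and in that half-plane

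$$T_{1\pm,\alpha}\lesssim a+\frac1{|\lambda|+\Gamma},\qquad T_{m\pm,\alpha}\lesssim\delta a\Big(1+\frac1{|\lambda|+\Gamma}\Big)\quad(m\ge2).\tag{19}$$

As $\delta\to0$ at fixed $\lambda\ne0$, we have $T_{1\pm,1\pm}\to1/\lambda$, and all other entries tend to zero. At $\lambda=0$,

$$\Gamma\,T_{1+,1+}(0)\to1,\qquad\Gamma\,T_{1+,m+}(0)\to0\quad(m\ge2).\tag{20}$$

### D. Expansion in the system size

Fix the parameters and a finite time interval. For prescribed $u$, the solution of (9) has bounded derivatives with respect to $u$, $\theta(0)$, and $x$. The empirical averages of its Taylor coefficients in $u$ are sums of independent bounded terms, smooth in the time variables. Their fluctuations are $O(N^{-1/2})$ in every moment, uniformly on the interval.

Regular sampling also produces a deterministic quadrature error. The estimates of Sec. III B with $w=1$ and $\lambda\downarrow0$ show that the $x$-derivative of each stationary average is $O(1+L/\Omega)$, which is locally integrable. Since the largest frequency is $O(\sqrt{\log N})$, this error is $O(N^{-1}\sqrt{\log N})$. It does not affect the limits below.

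Gronwall's inequality gives $u=O(N^{-1/2})$ in every moment. Applying it again to the Taylor remainder gives

$$\frac{R_N}R=1+\frac{y_{1+}}{\sqrt{\mathcal N}}+\frac Q{\mathcal N}+O(N^{-3/2}),\qquad\mathcal N=\frac{K_ca^3N}4.\tag{21}$$

Here $y$ is linear and $Q$ is quadratic in the initial deviation, and $R_N^{\rm lin}=Ry_{1+}/\sqrt{\mathcal N}$.

By the central limit theorem and the moment bounds, the limiting variances can be computed with a centered Gaussian field $\xi[F]$. For regular frequencies its covariance is $\int G\,(\langle F\tilde F\rangle-\langle F\rangle\langle\tilde F\rangle)\,dx$. Let $\xi_\alpha(t)$ and $\zeta_{\alpha\alpha'}(t)$ be this field evaluated on $f_\alpha(\theta(t))$ and $\psi_{\alpha\alpha'}(\theta(t))$ along unperturbed orbits.

At first order, self-consistency reads $(1-\epsilon)\hat u=c\,[A\hat u+\sqrt{K_c/(aN)}\,\hat\xi]$. Hence

$$\hat y=T\hat\xi.\tag{22}$$

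At second order, (11) and the expansion of $|1+u_{1+}+iu_{1-}|$ give

$$\hat Q(\mu)=\tfrac12\widehat{y_{1-}^2}(\mu)+\sum_mT_{1+,m+}(\mu)\,(I_m+I_m'),\tag{23}$$

where

$$I_m=\sum_\alpha\int_0^\infty e^{-\mu t}y_\alpha\,\zeta_{m+,\alpha}\,dt,\qquad I_m'=\frac1{2\pi}\int\hat\xi(\bar\lambda)^{\mathsf T}H_m\,\hat\xi(\lambda)\,dp,$$

$$H_m=\frac2{K_ca}\,T(\bar\lambda)^{\mathsf T}A^{(2)}_{m+}\,T(\lambda).$$

These transforms are well defined. By (i) and the Paley–Wiener theorem, the time kernel of $T$ is a Dirac term plus a square-integrable function. Locked orbits contract, and on drifting orbits $\partial\theta(t)/\partial\theta(0)=v(\theta(t))/v(\theta(0))\lesssim(1+t)^2$. All terms therefore grow at most polynomially, and the limit $t\to\infty$ in (5) exists.

At fixed $N$ with regular frequencies, the centered source in (22) is a finite sum of periodic signals with zero mean. Its transform stays bounded as $\mu\to0$, and so does $T(\mu)$. Hence $R_N^{\rm lin}$ does not contribute to (4), as stated in Sec. II.

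### E. The susceptibility

The spectrum of $\xi$ is bounded, and the nonsingular part of the kernel of $T$ is square integrable. Hence $y(t)$ approaches in mean square the stationary process obtained by filtering $\xi$ with $T(ip)$.

By (16) and (19), frequencies $|p|>1/a$ contribute $O(a)$ to the variance of $y_{1+}$. At other frequencies the integrand is $\lesssim\min(1,p^{-2})$. Dominated convergence lets us evaluate the limit $\delta\to0$ with $G=2/\pi$, $v=x-\sin\theta$, and $T=1/(ip)$.

For this motion put $\Omega=\sqrt{x^2-1}$, $r=|x|-\Omega$, and $e=\operatorname{sgn}x$. With a suitable origin of the angle $\phi=\Omega t$, we have $1/|v|=(|x|-\cos\phi)/\Omega^2$. It follows that

$$\cos\theta=2\Omega\sum_{n\ge1}r^n\sin n\phi,\qquad e\sin\theta=r-2\Omega\sum_{n\ge1}r^n\cos n\phi .$$

The zero-mean time integral of the oscillating part of $(\cos\theta,\sin\theta)$ is

$$Y=-2\sum_{n\ge1}\frac{r^n}n\,(\cos n\phi,\ e\sin n\phi).\tag{24}$$

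Since $\int_1^\infty r^{2n}dx=1/(4n^2-1)$,

$$\operatorname{Var}y_{1+}\to\frac8\pi\sum_{n\ge1}\frac1{n^2(4n^2-1)}=K_c^2\Big(2-\frac{\pi^2}6\Big).$$

Multiplication by $NR^2/\mathcal N\simeq4/(K_c^4R)$ gives the first formula in (7).

For random frequencies, $\xi$ has an additional independent part that is constant in time. Its covariance is $\int G\langle f_\alpha\rangle\langle f_{\alpha'}\rangle dx+O(a)$. This is bounded, and its $(1+,1+)$ entry tends to $(2/\pi)\int_{-1}^1(1-x^2)dx=K_c^2/3$.

At fixed parameters, (i) and compactness show that $T$ is bounded and analytic in a sector wider than the half-plane. Deforming the Laplace inversion contour into this sector shows that the response to a constant source tends to $T(0)$. By (20), $\operatorname{Var}y_{1+}\simeq K_c^2/(3\Gamma^2)$. This gives the second formula in (7).

### F. Existence of the diffusion coefficient

Return to regular frequencies, keep the parameters fixed, and write $\mathcal D[X]=\lim_{\mu\to0}\mu\operatorname{Var}X(\mu)$. Constants in this step may depend on the parameters.

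Label the modes of $\xi$ by $(x,n)$, with frequency $p=n\Omega$. Consider a sum of products of two stationary Gaussian processes with bounded, integrable spectra, and let $k(1,2)$ be its kernel on pairs of modes. Wick's formula and Parseval's identity give

$$\mathcal D=2\pi\sum_{n_1,n_2}\iint G(x_1)G(x_2)\,\Big|\frac{k(1,2)+k(2,1)}2\Big|^2\delta_{\rm D}(p_1+p_2)\,dx_1dx_2 .\tag{25}$$

We show that each term of (23) can be approximated by such products in the seminorm $\limsup_{\mu\to0}(\mu\operatorname{Var})^{1/2}$. Then $\mathcal D[\hat Q]$ exists and is given by (25).

The quantity $\mu\,\mathbb E|\hat\xi(\lambda)|^2$ is a Poisson average of the spectrum. By (16),

$$\mu\,\mathbb E|\hat\xi(\mu/2+ip)|^2\lesssim\min(1,\mu+p^2).\tag{26}$$

The same bound holds for $\hat y$, and with $\mu/2$ replaced by $\mu$.

Symmetrizing a Gaussian quadratic kernel cannot increase its norm, so

$$\mu\operatorname{Var}I_m\lesssim\int_{|x|>x_e}G\sum_{n\ne0}|\psi_n|^2\,\mu\,\mathbb E|\hat y(\mu-in\Omega)|^2\,dx.\tag{27}$$

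By (17) and (26), the integrand is $\lesssim L^2/\Omega$ near the edges, uniformly in $\mu$. Small neighborhoods of the edges are therefore negligible. Outside them, $\psi$ converges as $\mu\to0$ and $\zeta$ has a bounded spectrum.

Replacing $y$ by its stationary limit then makes an error of variance $\lesssim\int e^{-2\mu t}\,\mathbb E|y-y_{\rm stat}|^2dt=o(1/\mu)$. The same replacement applies to $y_{1-}^2$.

For $I_m'$, the bound (13) also holds for $H_m$. By (26), the range $|p|\le\sqrt\mu$ has standard deviation $O(\log^3(1/\mu))$ and is negligible.

For the remaining range, let $C(p,p')$ be the covariance kernel of $\hat\xi(\lambda)$. It defines a positive operator of norm $\lesssim\sup S$, so $\int|C(p,p')|^2dp'\lesssim\operatorname{tr}C(p,p)$. Wick's formula, the Cauchy–Schwarz inequality, and (26) now give

$$\mu\operatorname{Var}\big(I'_m\text{ restricted to }|p|>\sqrt\mu\big)\lesssim\int|H_m|^2\min(1,p^2)\,dp .$$

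By (ii), $H_m$ converges in this weighted norm as $\mu\to0$. Its limit can be approximated in the same norm by transforms of smooth, compactly supported time kernels, to which (25) applies. This completes the approximation.

### G. The diffusion coefficient near the transition

We now let $\delta\to0$ in (23). By (16) and (19), the term $y_{1-}^2$ has a bounded $\mathcal D$.

To estimate $I_m'$, expand (18) to second order on $\operatorname{Im}x=1/a$. There $z$ and $(\lambda-ix+z)^{-1}$ are $O(a)$. The first variation of $z$ is therefore $O(a)$, and the second is $O(a^3+a^2b)$. Since $\int|G\,dx|\lesssim1/a$, two first-harmonic forces at $\eta=0$ give

$$A^{(2)}_{1+}=O(a^2+ab)=o(a),\qquad A^{(2)}_{m+}=O(a).$$

Restoring $\eta$ adds at most $O(\delta a)$ times the bound (13). A higher-harmonic force carries a factor $\delta a$ from (19). Altogether,

$$H_m\lesssim(a+|p|^{-1})\big(1+p^{-2}L(|p|)^2\big),$$

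with an additional factor $o(1)$ when $m=1$. Since $\mathcal D[I_m']\lesssim\int|H_m|^2S^2dp$, Eq. (16) gives $\mathcal D[I_m']=O(1)$ and $\mathcal D[I_1']\to0$.

For $I_m$, the stationary spectrum of $y$ is $\lesssim\min(1,|p|^{1/2})$, uniformly in $\delta$. By (17), the limiting integrand in (27) is $\lesssim L^2\Omega^{-3/2}$ near the edges and $\lesssim x^{-2}$ at infinity. Both bounds are integrable. On compact sets away from the edges, $\psi$ converges smoothly as $\delta\to0$. Thus $\mathcal D[I_m]=O(1)$, and we may pass to the limit in (25). Together with (20), this gives

$$\Gamma^2\,\mathcal D[\hat Q]\to\mathcal D_0,$$

where $\mathcal D_0$ is $\mathcal D[I_1]$ evaluated with $G=2/\pi$, $v=x-\sin\theta$, $b=0$, and $T=1/(ip)$.

For $f=\cos\theta$ we have $B_\mu'\to-\cos\theta/v$. Hence

$$(\psi_{1+,1+},\psi_{1+,1-})=\frac{(\sin\theta\cos\theta,\,-\cos^2\theta)}v=\Psi-(\cos\theta,\sin\theta),\qquad\Psi=\Big(\frac{|x|}\Omega\sin\phi,\,-e\cos\phi\Big).$$

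The part $(\cos\theta,\sin\theta)$ produces a symmetrized kernel proportional to $1/p_1+1/p_2$, which vanishes at resonance. By (24), the terms of $Y(1)\cdot\Psi(2)$ that can resonate are

$$\frac{r_1^n}n\Big(\frac{|x_2|}{\Omega_2}+e_1e_2\Big)\sin(n\phi_1-\phi_2),\qquad\Omega_2=n\Omega_1 .$$

At resonance the term $n=1$ is antisymmetric under exchange of the two oscillators, so it drops out. For $n\ge2$, each term and its exchanged copy occupy distinct modes. Summing over the four choices of signs in (25) gives

$$\mathcal D_0=\frac\pi2\Big(\frac2\pi\Big)^2\sum_{n\ge2}\int_1^\infty\!\!\int_1^\infty\frac{4r_1^{2n}}{n^2}\Big(\frac{x_2^2}{\Omega_2^2}+1\Big)\delta_{\rm D}(n\Omega_1-\Omega_2)\,dx_1dx_2=K_c^2J.$$

The last equality uses $dx_2=\Omega_2\,d\Omega_2/x_2$ and $x_1=\cosh\tau$.

In the original time unit, $d=N^2R^2\,\mathcal D[\hat Q]/(a\mathcal N^2)$. Therefore $d\simeq16J/(K_c^7R^5\Gamma^2)$, which is (8). The theorem is proved. ∎

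### H. The exponents

The limit $\delta\to0$ is uniform in $q/R$. For all sufficiently small fixed $c_2,\dots,c_M$, Eqs. (6)–(8) therefore hold within a factor of two as $R\to0$. This determines the exponents exactly.

First, let $q=0$. Then $R\asymp\epsilon^{1/2}$. For regular frequencies,

$$\chi\asymp\epsilon^{-1/2},\qquad N_c\asymp\epsilon^{-3/2},\qquad d\asymp\epsilon^{-7/2}.$$

For random frequencies $N_c\asymp\epsilon^{-5/2}$, in agreement with Ref. [6].

Next, let $q>0$. Once $R\ll q$, we have $R\asymp\epsilon/q$. For regular frequencies,

$$\chi\asymp q\,\epsilon^{-1},\qquad N_c\asymp q^3\epsilon^{-3},\qquad d\asymp q^3\epsilon^{-5}.$$

For random frequencies $N_c\asymp q\,\epsilon^{-3}$. This proves the table in Sec. I and shows that the small harmonics $c_3,\dots,c_M$ do not change it.

Finally, consider a fit at a fixed distance from the transition, and put $X=R_\times/(R+R_\times)$. The logarithmic slopes of the asymptotic expressions (6)–(8) are

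$$\nu^{\rm eff}_{+,\rm regular}=\frac{3(1+X)}2,\qquad\nu^{\rm eff}_{+,\rm random}=\frac{(5-2X)(1+X)}2,\qquad\nu_D^{\rm eff}=\frac{(7-2X)(1+X)}2.\tag{28}$$

At fixed $R$, the slope $\nu_D^{\rm eff}$ increases smoothly with $q$, although the true exponent is constant for $q>0$. The crossover occurs at $\epsilon\asymp q^2$.

## IV. DISCUSSION

We first explain what a collapse of $D$ measures. For regular frequencies, Eqs. (6)–(8) give

$$\frac dN\asymp\epsilon^{-2}\,\frac{N_c}N$$

throughout the crossover. In the scaling form $D=N^{r_+/\nu_+}F(\epsilon N^{1/\nu_+})$, this means $r_+=2$. Reference [10] set $r_+=0$, using the result that $D$ vanishes in the infinite synchronized system [11]. That vanishing removes the leading amplitude of $F$, but it does not fix $r_+$. A collapse of $d/N$ with $r_+=0$ returns $\nu_D=\nu_++2$.

Our value $\nu_+=3/2$ for regular frequencies and $q=0$ agrees with the estimate $1.54(7)$ of Park and Park [9], although their exponent is measured at $K=K_c$. Here it comes from the drifting oscillators, which the static argument omits. The value $\gamma=1/2$ differs from the value $1/4$ reported in Refs. [7,8].

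The theorem has two limitations. We have not computed $q_0$, so we do not claim that it reaches $0.1$. We also take $N\to\infty$ first, whereas simulations run for long times at fixed $N$, and we have not proved that the two orders of limits agree. Equation (28) gives a mechanism for the drift with $q$ seen in Ref. [10], but it does not reproduce the fitted values $2.49$ and $2.95$.

Since Eqs. (7) and (8) have no adjustable constants, they can be used to test the exchange of limits numerically. The simplest test uses regular frequencies and small $R$ and $q$. The product $NR\operatorname{Var}R_N$ should then be close to $\pi(1-\pi^2/12)$ on both sides of the crossover.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[2] S. H. Strogatz, Physica D **143**, 1 (2000).

[3] H. Daido, Physica D **91**, 24 (1996).

[4] J. D. Crawford and K. T. R. Davies, Physica D **125**, 1 (1999).

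[5] H. Chiba and I. Nishikawa, Chaos **21**, 043103 (2011); H. Chiba, arXiv:1609.04126.

[6] H. Hong, H. Chaté, H. Park, and L.-H. Tang, Phys. Rev. Lett. **99**, 184101 (2007).

[7] H. Hong, H. Chaté, L.-H. Tang, and H. Park, arXiv:1503.06393.

[8] H. Daido, J. Stat. Phys. **60**, 753 (1990).

[9] S.-C. Park and H. Park, Phys. Rev. E **110**, 034216 (2024).

[10] I. Nishikawa, K. Iwayama, G. Tanaka, T. Horita, and K. Aihara, arXiv:1211.4364.

[11] I. Nishikawa, G. Tanaka, T. Horita, and K. Aihara, Chaos **22**, 013133 (2012).

[12] E. J. Hildebrand, M. A. Buice, and C. C. Chow, Phys. Rev. Lett. **98**, 054101 (2007).

[13] O. E. Omel'chenko and G. A. Gottwald, arXiv:2511.03700.

[14] R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. **17**, 309 (2007).

[15] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977); C. Lancellotti, Transport Theory Stat. Phys. **34**, 523 (2005).

[16] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
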